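\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Nb}{{\bf N}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Uc}{{\mathcal U}}

\begin{document}

\title[A pure state that is pure on no masa]
      {An elementary construction of a pure state on $\Bc(H)$
       that is pure on no masa}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Akemann and Weaver that, under
the continuum hypothesis, $\Bc(H)$ carries a pure state which is pure on
no masa. A single argument covers atomic and non-atomic masas, and it
uses nothing deeper than the Krein--Milman theorem.
\end{abstract}

\maketitle

Throughout, $H$ is a complex Hilbert space of countably infinite
dimension, and a {\it masa} is a maximal abelian self-adjoint subalgebra
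of the algebra $\Bc(H)$ of bounded operators. Kadison and Singer \cite{KS}
asked whether each pure state on $\Bc(H)$ remains pure when restricted to a
suitable masa. Anderson \cite{A2} conjectured more, namely that each pure
state is given by
\begin{equation}
f(a) = \lim_\Uc \langle ae_n, e_n\rangle
\label{DIAG}
\end{equation}
with $(e_n)$ an orthonormal basis and $\Uc$ an ultrafilter on $\Nb$. Such a
state is pure on the {\it atomic} masa of operators diagonal in that basis.
Akemann and Weaver \cite{AW1} showed that both statements fail under the
continuum hypothesis. This note gives an elementary proof of their theorem.

The proof in \cite{AW1} builds the state along a chain of separable
C*-subalgebras. It depends on the Johnson--Parrott theorem \cite{JP} that
masas map onto masas of the Calkin algebra, on a compression theorem of
Anderson \cite{A0}, and on a lemma from \cite{AW0} which keeps the
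restricted states pure. A second proof \cite{AW2}, which extends to other
factors, retains the chain and works with open and closed projections in the
second dual. For atomic masas there is a different method, due to Farah and
Weaver, that needs less than the continuum hypothesis (see \cite{FW},
\cite[Section 12.5]{F}, and also \cite{S}): one specifies only a family of
projections on which the state is to take the value $1$. Koszmider \cite{K}
constructed such a family in ZFC. By the solution of the Kadison--Singer
problem \cite{MSS} his state is pure on no atomic masa, but he leaves the
non-atomic case open.

We borrow the plan of Farah and Weaver, along with the ideas of dividing
vectors between orthogonal blocks and of obtaining purity at the very end
from the Krein--Milman theorem. What we add is a quick way to handle an
arbitrary masa. A masa needs attention only if some state that meets the
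conditions imposed so far is pure on it, and that unwanted state then
supplies the next condition. Its null projections cut $H$ into blocks, as
in Takesaki's singularity criterion \cite{T} (which is also used in
\cite{AW2}). The blocks contain vectors that nearly meet the old conditions,
and we add these vectors in pairs. Neither the Calkin algebra nor separable
subalgebras appear, and limit stages need only compactness. None of the
results cited above is assumed.

Recall that a state on a masa is pure if and only if it is multiplicative,
in which case it takes only the values $0$ and $1$ on projections. Also, by
the Cauchy--Schwarz inequality, any state $f$ and projection $p$ satisfy
\begin{equation}
f(p) = 1 \quad\Longrightarrow\quad f(a) = f(pap)
\mbox{ for all } a \in \Bc(H).
\label{CS}
\end{equation}
Call a state on $\Bc(H)$ {\it singular} if it vanishes on all finite-rank
projections. Formula (\ref{DIAG}) defines a singular state whenever $(e_n)$
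is an orthonormal sequence and $\Uc$ is free. For a set $\Pc$ of projections,
put
$$F(\Pc) = \{f : f \mbox{ is a singular state and } f(p) = 1
\mbox{ for all } p \in \Pc\}.$$
This is a weak* compact face of the state space, possibly empty, since it
consists of the states that vanish on a certain set of positive operators.

\begin{lemma}\label{LM}
Suppose that $\Pc$ is a countable set of projections with
$F(\Pc) \neq \emptyset$, and that $\Mx$ is a masa. Then there is a projection
$p$ such that $F(\Pc \cup \{p\})$ is nonempty and none of its members is
pure on $\Mx$.
\end{lemma}

\begin{proof}
We may suppose that some $g \in F(\Pc)$ is pure on $\Mx$, as otherwise $p = 1$
will do. List $\Pc$ as $(p_i)$ and put $b = \sum_i 2^{-i}(1 - p_i)$. A
singular state lies in $F(\Pc)$ exactly when it vanishes on $b$.

Take a maximal family $(q_n)$ of mutually orthogonal nonzero projections in
$\Mx$ with $g(q_n) = 0$. It is countable, and we claim that
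$r = 1 - \sum q_n$ is zero. By maximality, $g$ equals $1$ on every nonzero
projection of $\Mx$ below $r$. So if $r \neq 0$, then $g(r) = 1$ and $r$ is
minimal in $\Mx$. But then every projection in $\Bc(H)$ below $r$ commutes
with $\Mx$ and so belongs to $\Mx$. Thus $r$ has rank one, contrary to the
singularity of $g$. This proves the claim.

Fix $m \geq 0$ and $\epsilon > 0$, and let $t = \sum_{n > m} q_n$. Then
$g(t) = 1$, and $g(tbt) = g(b) = 0$ by (\ref{CS}). The inequality
$tbt \geq \epsilon t$ is therefore false, so some unit vector $v \in tH$ has
$\langle bv, v\rangle < \epsilon$. After truncating and renormalizing, we may
take $v$ in the range of a finite sum $q_{m+1} + \cdots + q_{m'}$. Now repeat
with $m'$ in place of $m$ and $\epsilon/2$ in place of $\epsilon$, and so on.
This produces mutually orthogonal projections $r_1, r_2, \ldots \in \Mx$ and
unit vectors $v_k \in r_kH$ with $\|b^{1/2}v_k\| \to 0$. Put
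$$e_k = \frac{v_{2k-1} + v_{2k}}{\sqrt{2}}, \qquad
q = \sum_k r_{2k} \in \Mx,$$
and let $p$ be the projection onto the closed span of the $e_k$.

The sequence $(e_k)$ is orthonormal and $\|b^{1/2}e_k\| \to 0$. Hence
(\ref{DIAG}), with any free ultrafilter, defines a singular state which is
$0$ at $b$ and $1$ at $p$, so $F(\Pc \cup \{p\}) \neq \emptyset$. On the other
hand, $qe_k = v_{2k}/\sqrt{2}$ gives
$\langle qe_k, e_j\rangle = \frac{1}{2}\delta_{jk}$, that is,
$pqp = \frac{1}{2}p$. By (\ref{CS}), every state $f$ with $f(p) = 1$ has
$f(q) = \frac{1}{2}$, and so is not pure on $\Mx$.
\end{proof}

\begin{theo}[Akemann--Weaver]\label{TH}
If $2^{\aleph_0} = \aleph_1$, then some pure state on $\Bc(H)$ has no pure
restriction to a masa.
\end{theo}

\begin{proof}
A masa is determined by its unit ball, which is a closed subset of the unit
ball of $\Bc(H)$ in the weak operator topology. The latter ball is second
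countable, so it has at most $2^{\aleph_0}$ closed subsets. We can therefore
list the masas as $\Mx_\alpha$, $\alpha < \aleph_1$.

Choose projections $p_\alpha$ recursively so that
$F_\alpha = F(\{p_\beta : \beta \leq \alpha\})$ is nonempty and has no member
that is pure on $\Mx_\alpha$. Lemma \ref{LM} provides $p_\alpha$, because the
set $\Pc = \{p_\beta : \beta < \alpha\}$ is countable and
$F(\Pc) \neq \emptyset$. Indeed, $F(\Pc)$ is the set of all singular states if
$\alpha = 0$, and otherwise it is the intersection of the decreasing nonempty
compact sets $F_\beta$, $\beta < \alpha$.

By compactness again, the face $\bigcap_{\alpha < \aleph_1} F_\alpha$ is
nonempty, and by the Krein--Milman theorem it has an extreme point $f$. An
extreme point of a face of the state space is a pure state. For each $\alpha$
we have $f \in F_\alpha$, so $f$ is not pure on $\Mx_\alpha$.
\end{proof}

The same argument recovers the $\Bc(H)$ case of the stronger theorem in
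\cite{AW2}: under the continuum hypothesis, some singular pure state is normal
on every von Neumann algebra on which it is multiplicative. We used the fact
that $\Mx$ is a masa only to see that $g$ vanishes on its minimal projections.
So both proofs remain valid if $\Mx$ ranges over all von Neumann algebras on
$H$ and ``pure on $\Mx$'' is read as ``multiplicative on $\Mx$ and zero on its
minimal projections.'' If the resulting state $f$ is multiplicative on $\Mx$,
then $f(r) = 1$ for some minimal projection $r$ of $\Mx$. By (\ref{CS}) we get
$rar = f(a)r$ for all $a \in \Mx$, so $f$ agrees on $\Mx$ with the vector state
of any unit vector in $rH$.

\bigskip
\end{document}
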